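\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mst}{M_{\mathrm{st}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Non-Tate motives in the wild McKay correspondence}
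\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stringy motives of linear quotient singularities $V/G$ in characteristic $p>0$. Yasuda asked whether such a motive, when it converges, is a rational function of a root of the Lefschetz class. We show that the answer is negative for every $p$: the class of any smooth projective variety can be recovered from the stringy motive of a terminal quotient by an elementary abelian $p$-group.

We also construct a quotient $\mathbb{A}^9/(\ZZ/2)^4$ in characteristic two that has a projective crepant resolution with nonzero odd cohomology. Finally, we prove that equivariant log resolutions of linear quotients by elementary abelian $p$-groups would yield resolutions of all projective varieties in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This article is about the motives that occur in the McKay correspondence over an algebraically closed field $k$ of characteristic $p>0$. Let $V$ be a faithful representation of a finite group $G$ without pseudo-reflections. The \emph{stringy motive} $\Mst(V/G)$ lies in a completed Grothendieck ring of varieties, and it equals the class of a crepant resolution whenever one exists. Write $\{Y\}$ for the class of a variety $Y$, and put $\LL=\{\mathbb{A}^1\}$.

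In characteristic zero, $\Mst(V/G)$ is a sum of powers of $\LL^{1/|G|}$, one for each conjugacy class of $G$, by work of Batyrev \cite{Bat} and Denef--Loeser \cite{DL}. The same holds if $p$ does not divide $|G|$. In general, Yasuda's wild McKay correspondence \cite{YasDM} replaces this sum by an integral over the space of $G$-torsors on $\operatorname{Spec} k((t))$. The integral has been studied for cyclic groups \cite{YasCyc, TanYas} and for certain metacyclic groups \cite{TavYas}, and crepant resolutions have been studied in \cite{YasCyc, Yam, FanA4, FanEuler, FanLi}. Yasuda noted that the stringy motive was a rational function in every case known to him, and posed the following problem.

\begin{problem}[{\cite[Problem~5.1]{YasOpen}}] \label{prob:main}
If $\Mst(V/G)$ converges, must it be a rational function of $\LL^{1/|G|}$?
\end{problem}

Our first result is that the answer is negative in every positive characteristic, and that every smooth projective variety takes part in the failure.

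\begin{theorem}[Theorem~\ref{thm:formula}, Corollary~\ref{cor:negative}] \label{thm:universalintro}
Let $Y$ be a smooth projective variety over $k$. There are an elementary abelian $p$-group $G$ and a faithful representation $V$ without pseudo-reflections such that $V/G$ is terminal, has a projective log resolution, and satisfies
$$\Mst(V/G)=R_0(\LL)+R_1(\LL)\,\{Y\}$$
for explicit rational functions $R_0$ and $R_1\neq 0$. If $Y$ is an ordinary elliptic curve defined over a finite field, then $\Mst(V/G)$ is not a rational function of $\LL^{1/N}$ for any $N$.
\end{theorem}

All of our representations have the following form.

\begin{hypothesis} \label{hyp}
Let $q$ be a power of $p$, let $U=k^m$ and $W=k^n$, and let $A$ be an $n\times r$ matrix of linear forms on $U$. The additive group $G=\FF_q^r$ acts on $V=U\oplus W$ by
$$g\cdot(u,w)=(u,\;w+A(u)g).$$
Assume that the linear map $u\mapsto A(u)g$ has rank at least two for every $g\neq 0$. Put $X=V/G$.
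\end{hypothesis}

For $q=p$, these are exactly the faithful representations of $p$-groups that have Loewy length two and no pseudo-reflections. In Definition~\ref{def:ideal} we attach to $A$ an ideal $\fa\subset k[U]$, generated by minors formed from $A$ and its Frobenius twists. The next result is our main tool. It transfers the birational geometry of $X$ to that of the pair $(U,\fa^{q-1})$.

\begin{theorem}[Theorem~\ref{thm:model}] \label{thm:modelintro}
Let $S\to U$ be a birational morphism from a smooth variety such that $\fa\OO_S=\OO_S(-D)$ for a divisor $D$. Then $X_S=(S\times W)/G$ is smooth over $S$ with affine spaces as fibers, and $K_{X_S/X}$ is the pullback of $K_{S/U}-(q-1)D$.
\end{theorem}

This gives a criterion, in terms of $A$, for $X$ to be terminal, canonical, or log canonical (Corollary~\ref{cor:criterion}); compare \cite[Problem~3.2]{YasOpen}.

One might hope that Problem~\ref{prob:main} has a positive answer at least when there is a crepant resolution. This also fails.

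\begin{theorem}[Theorem~\ref{thm:crepant}] \label{thm:crepantintro}
Let $p=2$. There are a curve $C$ of genus one and a faithful $9$-dimensional representation $V$ of $G=(\ZZ/2)^4$, without pseudo-reflections, such that $V/G$ has a projective crepant resolution $\widetilde X$ with
$$\{\widetilde X\}=\LL^9+7\LL^8+22\LL^7+12\LL^6+2\LL^5+\LL^6\{C\}$$
and $H^5(\widetilde X,\QQ_\ell)\cong H^1(C,\QQ_\ell)(-2)\neq0$.
\end{theorem}

Our last result is a reduction. It shows that resolving linear quotient singularities equivariantly is at least as hard as resolving arbitrary projective varieties.

\begin{theorem}[Theorem~\ref{thm:resolution}, Corollary~\ref{cor:resolution}] \label{thm:resolutionintro}
If every quotient $X$ as in Hypothesis~\ref{hyp} has an equivariant log resolution \textnormal{(}Definition~\ref{def:eqres}\textnormal{)}, then every projective variety over $k$ admits a birational morphism from a smooth projective variety.
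\end{theorem}

The closest earlier work is that of Fan and Li \cite{FanLi}. They resolve the quotient by $\ZZ/p$ of a sum of Jordan blocks of size two, and describe the resolution as a quotient by a finite flat group scheme. This is the basic instance of Theorem~\ref{thm:modelintro}, with $r=1$ and $q=p$. Replacing a constant group by a flat model is the idea behind effective models \cite{Rom}, and quotients by a varying subgroup scheme go back to Moret-Bailly \cite{MB}. The description of such models by a matrix and its Frobenius twist is familiar from the theory of Hopf orders \cite{Koch}. Theorem~\ref{thm:universalintro} is in the spirit of Carlson's realization theorem for varieties of modules \cite{Car} and of the universality theorem of Belkale and Brosnan \cite{BeBr}.

Section~\ref{sec:background} collects what we need about discrepancies and stringy motives. We prove Theorem~\ref{thm:modelintro} in Section~\ref{sec:prelim} and Theorem~\ref{thm:universalintro} in Section~\ref{sec:universal}. The crepant resolution of Theorem~\ref{thm:crepantintro} is built in Section~\ref{sec:crepant}, and Theorem~\ref{thm:resolutionintro} is proved in Section~\ref{sec:resolution}. Section~\ref{sec:directions} lists some questions that we leave open.

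\section{Background material} \label{sec:background}

Varieties are integral and defined over $k$, and $\PP(U)$ is the space of lines in $U$. Besides the notation of Hypothesis~\ref{hyp}, we use the following throughout.

\medskip
\begin{tabular}{r@{\ $=$\ }l}
$\ell$ & a prime different from $p$\\
$M^{(q)}$ & the matrix obtained by raising each entry of $M$ to the power $q$\\
$\Sigma$ & the union over $0\neq g\in G$ of the subspaces $\{u\in U\mid A(u)g=0\}$\\
$S_1$ & the blow-up of $U$ at the origin, a line bundle over $\PP(U)$\\
$t$ & a local fiber coordinate on this line bundle\\
$K_{X'/X}$ & the relative canonical divisor of a birational morphism $X'\to X$
\end{tabular}
\medskip

The group $G$ acts freely outside $\Sigma\times W$, which has codimension at least two. It also preserves a volume form on $V$. So $V\to X$ is \'etale in codimension one and $K_X$ is trivial.

\subsection{Discrepancies}
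We refer to \cite[Chapter~2]{Kol}; the facts below hold in any characteristic. Let $X'\to X$ be a birational morphism with $X'$ smooth. The \emph{log discrepancy} of a prime divisor $F\subset X'$ is $a(F;X)=1+\ord_F K_{X'/X}$. The variety $X$ is \emph{terminal}, \emph{canonical}, or \emph{log canonical} if the integer $a(F;X)$ is at least $2$, $1$, or $0$, respectively, for all exceptional divisors $F$ over $X$.

If $F$ is any divisor over $X$ that has a center on $X'$, then $a(F;X')\geq1$ and
\begin{equation} \label{eq:chain}
a(F;X)=a(F;X')+\ord_F K_{X'/X}.
\end{equation}
Moreover, for a smooth prime divisor $E\subset X'$ we have
\begin{equation} \label{eq:plt}
a(F;X')\geq \ord_F E, \qquad\text{with equality only if } F=E.
\end{equation}

\subsection{Stringy motives}
Let $\widehat{\mathcal M}$ be the completion of $K_0(\mathrm{Var}_k)[\LL^{-1}]$ with respect to dimension. Let $S$ be a smooth variety, and let $\Delta=\sum_{j\in J}(a_j-1)E_j$ be a divisor on $S$, where $\sum_j E_j$ has simple normal crossings and all $a_j>0$. Write $E_I^\circ$ for the set of points lying on exactly those $E_j$ with $j\in I$. Normalize the motivic measure $\mu$ on the arc space $J_\infty S$ to have total mass $\{S\}$. Then
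\begin{equation} \label{eq:snc}
\int_{J_\infty S}\LL^{-\ord \Delta}\,d\mu=\sum_{I\subset J}\{E_I^\circ\}\prod_{j\in I}\frac{\LL-1}{\LL^{a_j}-1}.
\end{equation}
See \cite{CNS} for this formula and for the change of variables formula in arbitrary characteristic. If $S\to X$ is proper and birational and $\Delta=K_{S/X}$, then \eqref{eq:snc} equals $\Mst(X)$ \cite[Section~2.2]{YasOpen}. We compute $\Mst(X)$ only in this situation.

\subsection{The $\ell$-adic realization}
The next lemma is our test for rationality.

\begin{lemma} \label{lem:nonTate}
Let $Y$ be an ordinary elliptic curve defined over a finite subfield of $k$. Let $N\geq1$ and $P,Q\in\ZZ((\LL^{-1/N}))$. If $P\cdot\{Y\}=Q$ in $\widehat{\mathcal M}[\LL^{1/N}]$, then $P=0$.
\end{lemma}

\begin{proof}
Consider mixed $\overline{\QQ}_\ell$-representations of the absolute Galois group of a finitely generated subfield $k_0\subset k$, allowing rational weights, and pass to the direct limit over $k_0$. The Grothendieck group of this category is free on the simple objects, each of which is pure. Complete it by allowing infinite sums in which the weights tend to $-\infty$.

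For $s\in\QQ$, let $\overline{\QQ}_\ell(-s)$ be the line on which the geometric Frobenius of $\FF_{p^e}$ acts by $p^{es}$, for sufficiently divisible $e$. We call these the Tate objects. By \cite{Del}, the compactly supported cohomology of a $d$-dimensional variety is mixed of weights at most $2d$. So taking its alternating sum, and sending $\LL^s$ to $\overline{\QQ}_\ell(-s)$, defines a $\ZZ((\LL^{-1/N}))$-linear map from $\widehat{\mathcal M}[\LL^{1/N}]$ to the completed group.

The completed group is the direct sum of two submodules, one supported on the Tate objects and one on the other simple objects. Both Frobenius eigenvalues on $H^1(Y)$ have $p$-adic slope $0$ or $1$, whereas the Tate object of weight one has slope $1/2$. So the component of $\{Y\}$ in the second summand is $-[H^1(Y)]\neq 0$, and we get $P\cdot[H^1(Y)]=0$. The terms of highest weight show that $P=0$.
\end{proof}

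\begin{remark} \label{rem:rings}
In \cite{YasDM}, the Grothendieck ring is modified by further relations. These concern universal homeomorphisms and fibrations whose fibers are finite quotients of affine space, and $\ell$-adic cohomology respects them. Hence Lemma~\ref{lem:nonTate} holds in the modified ring as well, as do all identities proved below.
\end{remark}

\section{Preliminary results on quotients of Loewy length two} \label{sec:prelim}

We first define the ideal $\fa$. We then show that, wherever $\fa$ becomes invertible, the action of $G$ extends to a free action of a finite flat group scheme.

\subsection{The ideal $\fa$ and the models $X_S$}

\begin{definition} \label{def:ideal}
Let $\Lambda\subset\OO_U^r$ be the submodule generated by the rows of the matrices $A^{(q^j)}$ for $j\geq 0$. Let $\fa$ be the zeroth Fitting ideal of $\OO_U^r/\Lambda$. In other words, $\fa$ is generated by the determinants of all $r$-tuples of these rows.
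\end{definition}

The ideal $\fa$ does not depend on the choice of a $k$-basis of $W$ or an $\FF_q$-basis of $G$.

\begin{lemma} \label{lem:zeros}
The zero set of $\fa$ is $\Sigma$.
\end{lemma}

\begin{proof}
A point $u$ lies in the zero set if and only if the common kernel $K\subset k^r$ of the matrices $A(u)^{(q^j)}$ is nonzero. If $v^{(q)}\in K$, then $v\in K$. Comparing dimensions gives $K^{(q)}=K$, so $K$ is spanned by $K\cap\FF_q^r$. Finally, $g\in\FF_q^r$ lies in $K$ if and only if $A(u)g=0$.
\end{proof}

\begin{theorem} \label{thm:model}
Let $\pi:S\to U$ be a birational morphism, not necessarily proper, from a smooth variety, and suppose that $\fa\OO_S=\OO_S(-D)$ for a divisor $D$. Put $X_S=(S\times W)/G$, and let $h:X_S\to S$ be the projection. Then:
\begin{enumerate}
\item[(a)] $h$ is smooth, each fiber of $h$ is an affine $n$-space over the residue field, and the translations by $W$ are transitive on each geometric fiber;
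\item[(b)] $X_S\to X$ is birational, and it is projective if $\pi$ is projective;
\item[(c)] $K_{X_S/X}=h^*\big(K_{S/U}-(q-1)D\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The statement is local on $S$. So we may assume that $S$ is affine and that $\fa\OO_S=(\det\Theta)$, where $\Theta$ is an $r\times r$ matrix whose rows are among the rows of the $A^{(q^j)}$. By Cramer's rule, every row of every $A^{(q^j)}$ is an $\OO_S$-linear combination of the rows of $\Theta$. Hence there are matrices $B$ and $N$ over $\OO_S$ with
$$\Theta^{(q)}=B\,\Theta,\qquad A=N\,\Theta.$$
In particular, $\det B=(\det\Theta)^{q-1}$.

Let $\GG\subset\mathbb{G}_{a,S}^r$ be the subgroup scheme defined by $y^{(q)}=By$. Its coordinate ring is free over $\OO_S$ on the monomials in $y_1,\dots,y_r$ with all exponents less than $q$. So $\GG$ is finite and flat of order $q^r$.

We claim that the homomorphism $\GG\to S\times W$, $y\mapsto Ny$, is a closed immersion. Put $N_0=N$ and $N_{j+1}=N_j^{(q)}B$. By induction,
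$$N_j\Theta=A^{(q^j)},\qquad\text{and}\qquad (Ny)^{(q^j)}=N_jy\ \text{ on }\GG.$$
The $i$-th row of $\Theta$ is a row of some $A^{(q^j)}$, and the corresponding row of $N_j$ is then the $i$-th standard basis vector. Thus $y_i$ is a power of an entry of $Ny$, which proves the claim.

So $\GG$ acts freely on $S\times W$ by translations. By \cite[Expos\'e~V, Th\'eor\`eme~4.1]{SGA3}, the quotient $Q=(S\times W)/\GG$ is an affine $S$-scheme of finite type, and $\rho:S\times W\to Q$ is a $\GG$-torsor. It follows that $Q$ is flat over $S$, and that each of its fibers is the quotient of a vector group by a finite subgroup scheme. Such a quotient is a smooth split unipotent group \cite[Theorem~15.4]{Bor}, and is therefore an affine space. Hence $Q$ is smooth over $S$.

For $g\in G$, the vector $\Theta g$ is a section of $\GG$, and its image in $S\times W$ is $Ag$. So $\rho$ is $G$-invariant and induces a finite morphism $X_S\to Q$. This morphism is birational since $\deg\rho=|G|$. It is an isomorphism since $Q$ is normal.

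(b) The morphism is an isomorphism over any open subset of $U$ over which $\pi$ is one. Also, $X_S$ is finite over $S\times_UX$, because $S\times W=S\times_UV$ is.

(c) We again work locally. Since $\rho$ is a $\GG$-torsor, its sheaf of relative differentials is the pullback of the sheaf of invariant differentials of $\GG$. The latter is generated by $dy_1,\dots,dy_r$, with relations $B\,dy=0$. So the Jacobian of $\rho$ is a unit times $\det B$, and its divisor is $(q-1)D\times W$. Since $V\to X$ is \'etale in codimension one, comparing the two factorizations of $S\times W\to X$ gives
$$\rho^*K_{X_S/X}+(q-1)D\times W=K_{S/U}\times W.$$
The result follows because $\rho^*$ is injective on divisors.
\end{proof}

\begin{remark}
For $r=1$ and $q=p$, the group algebra of $\GG$ is generated by the skew-primitive element $\Theta^{-1}(g-1)$, where $g$ generates $G$. So the action is made free by dividing the twisted derivation $g-1$ by a function. In higher rank, the matrix $\Theta$ takes the place of this function.
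\end{remark}

\subsection{Stringy motives and singularities}

By Theorem~\ref{thm:model}(a) and noetherian induction, $h$ is a piecewise trivial fibration. Hence
\begin{equation} \label{eq:fibration}
\{h^{-1}(T)\}=\LL^n\{T\}\qquad\text{for every locally closed } T\subset S.
\end{equation}

\begin{corollary} \label{cor:integral}
In Theorem~\ref{thm:model}, suppose that $\pi$ is projective and that $K_{S/U}-(q-1)D=\sum_j(a_j-1)E_j$, where $\sum_jE_j$ has simple normal crossings and all $a_j>0$. Then
$$\Mst(X)=\LL^n\int_{J_\infty U}\LL^{(q-1)\ord\fa}\,d\mu.$$
\end{corollary}

\begin{proof}
Apply \eqref{eq:snc} on $X_S$ and on $S$. By Theorem~\ref{thm:model} and \eqref{eq:fibration}, the two sums differ by the factor $\LL^n$. The integral over $J_\infty S$ equals the stated integral by the change of variables formula.
\end{proof}

The next criterion does not require a resolution of $\fa$.

\begin{corollary} \label{cor:criterion}
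For a divisor $E$ over $U$, put $a_E=a(E;U)-(q-1)\ord_E\fa$. Then $X$ is terminal, canonical, or log canonical if and only if $a_E$ is at least $2$, $1$, or $0$, respectively, for every $E$ with center in $\Sigma$.
\end{corollary}

\begin{proof}
Given such an $E$, choose a smooth model $S$ on which $E$ is a smooth prime divisor. Shrink $S$ until $\fa\OO_S$ is invertible and both $D$ and $K_{S/U}$ are supported on $E$. Then $E'=h^{-1}(E)$ is an exceptional divisor over $X$, and $K_{X_S/X}=(a_E-1)E'$. So the conditions are necessary.

Conversely, let $F$ be an exceptional divisor over $X$. If its center does not lie over $\Sigma$, then the center meets the smooth locus of $X$, and $a(F;X)\geq 2$. Otherwise, the restriction of $\ord_F$ to $k(U)$ is nontrivial. A nontrivial restriction of a divisorial valuation is divisorial, by Abhyankar's inequality, so it is a positive multiple of some $\ord_E$ with center in $\Sigma$. Take $S$ as above. Then $F$ has a center on $S\times_UX$, hence on $X_S$, and $\ord_FE'\geq1$. By \eqref{eq:chain} and \eqref{eq:plt},
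$$a(F;X)=a(F;X_S)+(a_E-1)\ord_FE'\geq a_E\ord_FE'.$$
So the conditions are sufficient.
\end{proof}

\section{Stringy motives of the quotients attached to projective varieties} \label{sec:universal}

In this section we attach a matrix $A$ to a projective variety, and we compute the stringy motive of the resulting quotient.

\subsection{The representation attached to a projective variety}

\begin{construction} \label{con:Y}
Let $U_0\subset U$ be a subspace, and let $Y\subsetneq\PP(U_0)$ be a closed subvariety, with ideal sheaf $I_Y$ on $\PP(U)$. Choose $e\geq 1$ such that $Y$ is cut out in $\PP(U_0)$, as a scheme, by forms of degree $e+1$. Put $r=\dim\operatorname{Sym}^eU_0^*$. Using the monomial basis of $\operatorname{Sym}^eU_0^*$, view an element of $U^*\otimes\operatorname{Sym}^eU_0^*$ as a row of $r$ linear forms on $U$. Let $A_0$ be a matrix whose rows form a basis of the kernel of the multiplication map
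$$U^*\otimes\operatorname{Sym}^eU_0^*\longrightarrow H^0(Y,\OO_Y(e+1)).$$
Let $\kappa_0:Y\to\PP^{r-1}$ be the Veronese embedding. Its image is a proper closed subset, and $\PP^{r-1}(\FF_q)$ is finite. So for general $T\in GL_r(k)$, the image of $\kappa=T^{-1}\kappa_0$ contains no $\FF_q$-point. Fix such a $T$ and put $A=A_0T$.
\end{construction}

\begin{lemma} \label{lem:idealY}
The matrix $A$ satisfies Hypothesis~\ref{hyp}, with $\Sigma=\{0\}$, and
$$\fa\OO_{S_1}=t^r\,\big(t^{q-1},\,I_Y\big).$$
\end{lemma}

\begin{proof}
Choose coordinates $x_i,z_j$ on $U$ such that $U_0$ is defined by the vanishing of the $z_j$. Locally on $S_1$, write $A_0=t\bar A_0$ and $A=t\bar A$, where the barred matrices are defined on an open subset of $\PP(U)$.

The row space of $A_0$ contains $z_j\otimes\nu$ for every monomial $\nu$ of degree $e$ in the $x_i$. So $\bar A_0$ has rank $r$ off $\PP(U_0)$. Now work on a chart $x_i\neq0$, and represent $\kappa_0$ by the column vector $(\nu/x_i^e)_\nu$. The map $\OO^r\to\OO$, $v\mapsto v\kappa_0$, is onto. Its kernel is generated by the rows $x_i\otimes x_j\nu'-x_j\otimes x_i\nu'$ with $\deg\nu'=e-1$. Indeed, modulo these rows, the basis vector indexed by $\nu$ equals $\nu/x_i^e$ times the basis vector indexed by $x_i^e$. These rows lie in the row space of $A_0$, and the images of all rows of $\bar A_0$ generate $I_Y$. Therefore $v\mapsto v\kappa$ induces an isomorphism
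\begin{equation} \label{eq:cyclic}
\OO^r/(\text{rows of }\bar A)\;\cong\;\OO/I_Y.
\end{equation}

So for $u\neq0$, the kernel of $A(u)$ is zero if $[u]\notin Y$, and is spanned by $\kappa(u)$ if $[u]\in Y$. In either case it contains no nonzero element of $\FF_q^r$. Thus $\Sigma=\{0\}$, and $u\mapsto A(u)g$ has rank $m\geq2$ for $g\neq0$.

We have $A^{(q^j)}=t\cdot t^{q^j-1}\bar A^{(q^j)}$. By \eqref{eq:cyclic}, the ideal $t^{-r}\fa\OO_{S_1}$ is generated by $I_Y$ and the entries of the vectors $t^{q^j-1}\bar A^{(q^j)}\kappa$ for $j\geq1$. At a point of $Y$, the kernel of $\bar A^{(q)}$ is spanned by $\kappa^{(q)}$, which is not proportional to $\kappa$ by the choice of $T$. So some entry of $\bar A^{(q)}\kappa$ is a unit at that point, and the formula follows.
\end{proof}

\begin{lemma} \label{lem:chain}
Let $P^\circ\subset\PP(U)$ be an open subset in which $Y\cap P^\circ$ is nonempty and smooth of codimension $c$. Put
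$$\alpha=m-(q-1)r,\qquad \gamma=c-q+1,\qquad \beta=\alpha+(q-1)\gamma.$$
There is a composition $S\to S_1|_{P^\circ}$ of $q-1$ blow-ups with smooth centers over $0\in U$ such that $\fa\OO_S=\OO_S(-D)$ is invertible, the divisor of $t$ is a simple normal crossings divisor $E_0+\dots+E_{q-1}$, and
$$K_{S/U}-(q-1)D=\sum_{j=0}^{q-1}(\alpha+j\gamma-1)E_j.$$
\end{lemma}

\begin{proof}
Let $E_0$ be the zero section of $S_1|_{P^\circ}$, and let $\widetilde Y$ be the preimage of $Y\cap P^\circ$. For $j=1,\dots,q-1$, blow up the intersection of $E_{j-1}$ with the strict transform of $\widetilde Y$, and call the exceptional divisor $E_j$.

Let $y=(y_1,\dots,y_c)$ be local equations of $Y$, and consider the blow-up of $(t,y)$. For $i\geq1$, the ideal $(t^i,y)$ becomes the ideal of the exceptional divisor in each of the $y$-charts. In the $t$-chart it becomes $t\,(t^{i-1},y/t)$. The next center is $(t,y/t)$; it lies in the $t$-chart and misses the earlier divisors. By induction and Lemma~\ref{lem:idealY}, the ideal $\fa$ becomes invertible after $q-1$ steps, the $E_j$ have simple normal crossings, and
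$$\ord_{E_j}t=1,\qquad \ord_{E_j}D=r+j,\qquad \ord_{E_j}K_{S/U}=m-1+jc. \qedhere$$
\end{proof}

\subsection{The stringy motive}

\begin{theorem} \label{thm:formula}
In Construction~\ref{con:Y}, let $Y$ be smooth. Define $\alpha,\beta,\gamma$ as in Lemma~\ref{lem:chain}, and suppose that $\alpha\geq2$ and $\gamma\geq1$. Then $X$ is terminal, it has a projective log resolution, and
$$\Mst(X)=\frac{\LL^n(\LL^m-1)}{1-\LL^{-\alpha}}
+\frac{\LL^n(\LL-1)(\LL^{q-1}-1)(\LL^\beta-\LL^\alpha)}{(1-\LL^{-\gamma})(\LL^\alpha-1)(\LL^\beta-1)}\,\{Y\}.$$
\end{theorem}

\begin{proof}
Take $P^\circ=\PP(U)$ in Lemma~\ref{lem:chain}. By Theorem~\ref{thm:model}, $X_S\to X$ is a projective log resolution whose exceptional divisors have log discrepancies $\alpha+j\gamma\geq2$. So $X$ is terminal, and Corollary~\ref{cor:integral} applies.

We evaluate the integral on $S_1$. For an arc on $S_1$, put $i=\ord t$ and $l=\ord I_Y$. By Lemma~\ref{lem:idealY} and the change of variables formula,
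$$\LL^{-n}\Mst(X)=\int_{J_\infty S_1}\LL^{-(\alpha-1)i+(q-1)\min(l,\,(q-1)i)}\,d\mu.$$
The arcs with $i=0$ contribute $\LL^m-1$. For $i\geq1$, the condition $\ord t=i$ has measure $(\LL-1)\LL^{-i}$ in the fiber direction. On $\PP(U)$, the condition $l>j$ has measure $\LL^{-cj}\{Y\}$ for each $j\geq0$. Writing the integrand as a telescoping sum, we get
\begin{align*}
\int_{J_\infty\PP(U)}\LL^{(q-1)\min(l,\,(q-1)i)}\,d\mu
&=\{\PP(U)\}+\sum_{j=0}^{(q-1)i-1}(\LL^{q-1}-1)\,\LL^{(q-1)j}\,\LL^{-cj}\{Y\}\\
&=\{\PP(U)\}+(\LL^{q-1}-1)\,\frac{1-\LL^{-(q-1)\gamma i}}{1-\LL^{-\gamma}}\,\{Y\}.
\end{align*}
Multiply by $(\LL-1)\LL^{-\alpha i}$ and sum over $i\geq1$. The result is
$$\frac{\LL^m-1}{\LL^\alpha-1}+\frac{(\LL-1)(\LL^{q-1}-1)}{1-\LL^{-\gamma}}\left(\frac{1}{\LL^\alpha-1}-\frac1{\LL^\beta-1}\right)\{Y\}.$$
Adding $\LL^m-1$ and multiplying by $\LL^n$ gives the formula.
\end{proof}

\begin{corollary} \label{cor:negative}
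Theorem~\ref{thm:universalintro} holds. In particular, Problem~\ref{prob:main} has a negative answer over every algebraically closed field of positive characteristic.
\end{corollary}

\begin{proof}
Take $q=p$, and fix an embedding $Y\subsetneq\PP(U_0)$ and a degree $e$. This fixes $r$. Both $\alpha$ and $\gamma$ tend to infinity with $m=\dim U$, so Theorem~\ref{thm:formula} applies for large $m$. It gives $\Mst(X)=R_0+R_1\{Y\}$ with $R_0,R_1\in\ZZ((\LL^{-1}))$ rational, and $R_1\neq0$ since $\beta>\alpha$.

Now let $Y$ be an ordinary elliptic curve defined over a finite field. Suppose that $P\cdot\Mst(X)=Q$ with $P,Q\in\ZZ[\LL^{1/N}]$ and $P\neq0$. Then $PR_1\{Y\}=Q-PR_0$, which contradicts Lemma~\ref{lem:nonTate}.
\end{proof}

\section{A crepant resolution with odd cohomology} \label{sec:crepant}

In this section $p=q=2$. By Theorem~\ref{thm:model}, we obtain a crepant resolution of $X$ from any smooth projective modification $S\to U$ with $D=K_{S/U}$. We find such a modification for a representation built from five lines in $\PP^4$.

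\subsection{The representation}
Let $\widehat W$ be a vector space of dimension five. Choose two-dimensional subspaces $W_1,\dots,W_5\subset\widehat W$ and a nonzero vector $w_0\in\widehat W$. Put $W=\widehat W/kw_0$, and denote images in $W$ by a bar.

\begin{lemma} \label{lem:general}
For a general choice of the $W_i$ and $w_0$, the following hold.
\begin{enumerate}
\item[(a)] Any three of the $W_i$ span $\widehat W$, and $W=\overline W_i\oplus\overline W_j$ for $i\neq j$.
\item[(b)] The five hyperplane sections $\{\Pi\mid \Pi\cap W_i\neq0\}$ of $\Gr(3,\widehat W)$ meet transversally in a smooth connected curve $C$ of genus one.
\item[(c)] No $\Pi\in C$ contains $w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Grassmannian $\Gr(3,\widehat W)$ has dimension six and canonical bundle $\OO(-5)$, and its hyperplane sections are parametrized by $\PP(\wedge^2\widehat W)$. By Bertini's theorem and adjunction, a general $\PP^4\subset\PP(\wedge^2\widehat W)$ cuts out a smooth connected curve of genus one. This $\PP^4$ is spanned by its intersection with $\Gr(2,\widehat W)$, since a general curve section of a smooth nondegenerate variety is nondegenerate. So (b) holds for some choice of the $W_i$, and hence for a general one.

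For general $W_i$, any two are independent and any three span $\widehat W$. It remains to choose $w_0$ outside the ten hyperplanes $W_i+W_j$ and outside $\bigcup_{\Pi\in C}\Pi$, which has dimension at most four.
\end{proof}

Fix such a choice. We will use the following consequence of (c):
\begin{equation} \label{eq:span}
\dim\langle\bar x_1,\dots,\bar x_5\rangle\geq3\qquad\text{for all nonzero } x_i\in W_i.
\end{equation}
Indeed, otherwise $x_1,\dots,x_5$ and $w_0$ would lie in a subspace of dimension three, which would be a point of $C$.

Let $U$ be the kernel of the sum map $W_1\oplus\dots\oplus W_5\to\widehat W$, so that $\dim U=5$. The group $G=\FF_2^5/\langle(1,1,1,1,1)\rangle\cong(\ZZ/2)^4$ acts on $V=U\oplus W$ by
\begin{equation} \label{eq:action}
g\cdot(u,w)=\Big(u,\;w+\sum_{i=1}^5g_i\bar u_i\Big).
\end{equation}
By Lemma~\ref{lem:general}(a), each projection $U\to W_i\oplus W_j$ is onto. A nonzero element of $G$ has a representative with one or two nonzero entries, and the corresponding map $U\to W$ has rank two or four. So Hypothesis~\ref{hyp} holds, with $m=5$ and $n=r=4$.

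\subsection{Making $\fa$ invertible}
By Lemma~\ref{lem:general}(a), any two of the five planes $\{u_i=0\}$ in $\PP(U)$ meet transversally in a point, and no three of them meet. Blowing them up in turn gives the smooth fourfold
$$P=\Big\{\big([u],[x_1],\dots,[x_5]\big)\in\PP(U)\times\prod_i\PP(W_i)\ \Big|\ u_i\in kx_i\text{ for all } i\Big\}.$$
Put $S_2=S_1\times_{\PP(U)}P$. This is a line bundle over $P$, and we identify $P$ with its zero section. Locally we choose the vectors $x_i$ and write $u_i=ts_ix_i$, where $s_i$ is an equation on $P$ of the $i$-th exceptional divisor. Then $\sum_is_ix_i=0$, at most two of the $s_i$ vanish at any point, and
\begin{equation} \label{eq:KS2}
K_{S_2/U}=\operatorname{div}(t^4s_1s_2s_3s_4s_5).
\end{equation}

Let $Y\subset P$ be the subscheme defined by the $4\times4$ minors of the matrix $(\bar x_1,\dots,\bar x_5)$. Where $s_5$ is a unit, $Y$ is defined by the single equation $\delta=\det(\bar x_1,\dots,\bar x_4)$, and similarly for the other indices.

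\begin{lemma} \label{lem:ideal5}
We have $\fa\OO_{S_2}=t^4s_1s_2s_3s_4s_5\,(t,\delta)$, where $\delta$ is a local equation of $Y$.
\end{lemma}

\begin{proof}
By symmetry, we may work over an open subset of $P$ on which $s_5$ is a unit. Take the first four standard vectors as a basis of $G$. The columns of $A$ are then $ts_i\bar x_i$ for $i\leq4$. Thus
$$A^{(2^j)}=M_j\cdot\operatorname{diag}(ts_1,\dots,ts_4),$$
where $M_j$ has columns $(ts_i)^{2^j-1}\bar x_i^{(2^j)}$. So $\fa\OO_{S_2}=t^4s_1s_2s_3s_4\,\fa'$, where $\fa'$ is the Fitting ideal of the quotient of $\OO^4$ by the rows of all the $M_j$. Since $\det M_0=\delta$, it remains to show that $\fa'=(t,\delta)$ over a neighborhood of each point $y\in Y$.

By \eqref{eq:span}, the matrix $M_0$ has rank three at $y$, so near $y$ it is equivalent to $\operatorname{diag}(1,1,1,\delta)$. Hence there is a column vector $\kappa$, defined near $y$ on $P$, such that $v\mapsto v\kappa$ induces an isomorphism $\OO^4/(\text{rows of }M_0)\cong\OO/(\delta)$. Its value at $y$ spans the space of linear relations among $\bar x_1,\dots,\bar x_4$. The ideal $\fa'$ is generated by $\delta$ and the entries of $M_j\kappa$ for $j\geq1$. These entries are multiples of $t$, and
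$$M_1\kappa=t\sum_{i=1}^4\kappa_is_i\,\bar x_i^{(2)}.$$
So it suffices to show that the last sum is nonzero at $y$.

Suppose that it vanishes at $y$. Taking square roots gives a linear relation among $\bar x_1,\dots,\bar x_4$. So there is $\lambda\in k$ such that $\kappa_is_i=\lambda\kappa_i^2$ at $y$ for all $i\leq4$. Let $J=\{i\leq 4\mid\kappa_i(y)\neq0\}$. Any two of the $\bar x_i$ are linearly independent by Lemma~\ref{lem:general}(a), so $|J|\geq3$. For $i\in J$ we have $s_i=\lambda\kappa_i$, and therefore $\sum_{i\in J}s_i\bar x_i=0$. Subtracting this from $\sum_{i=1}^5s_i\bar x_i=0$ leaves a relation among at most two of the $\bar x_i$. It is nontrivial because $s_5\neq0$, a contradiction.
\end{proof}

The curve $C$ enters through the next lemma. Let $Z$ be the blow-up of $\PP(W^*)$ along the five lines $\PP(\overline W_i^\perp)$. These lines are disjoint by Lemma~\ref{lem:general}(a).

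\begin{lemma} \label{lem:Yblowup}
The scheme $Y$ is the blow-up of $Z$ along a curve isomorphic to $C$. In particular, $Y$ is a smooth threefold.
\end{lemma}

\begin{proof}
View $\varphi\in W^*$ as a linear form on $\widehat W$ that kills $w_0$. Then $Z$ is the scheme of tuples $([x_1],\dots,[x_5],[\varphi])$ with $\varphi(x_i)=0$ for all $i$. On $Z$, summation defines a map of vector bundles of ranks five and four,
$$\psi:\bigoplus_{i=1}^5\OO x_i\longrightarrow\ker\varphi\subset\widehat W\otimes\OO.$$
By \eqref{eq:span}, the cokernel of $(\bar x_1,\dots,\bar x_5):\OO^5\to W\otimes\OO$ is a line bundle on $Y$. So $Y$ is isomorphic to the scheme of tuples $([u],[x_1],\dots,[x_5],[\varphi])$ with $u_i\in kx_i$ and $\varphi(x_i)=0$. In other words, $Y$ is the scheme over $Z$ of lines in $\bigoplus_i\OO x_i$ that are killed by $\psi$.

Again by \eqref{eq:span}, $\psi$ has rank at least three everywhere. Let $\Gamma\subset Z$ be defined by its $4\times4$ minors. Locally, $\psi$ is equivalent to the direct sum of the $3\times 3$ identity matrix and a row $(b_1,b_2)$, where $b_1,b_2$ generate the ideal of $\Gamma$. So $Y$ is locally the subscheme $\{b_1y_1+b_2y_2=0\}$ of $Z\times\PP^1$. This is the blow-up of $\Gamma$, provided that $\Gamma$ is a smooth curve. It remains to show that $\Gamma\cong C$ as schemes.

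On $\Gamma$, the image of $\psi$ is a subbundle of rank three that contains all the $x_i$. This defines a morphism $\Gamma\to C$. Conversely, let $\Pi$ be the tautological subbundle on $C$. The map $W_i\otimes\OO\to(\widehat W\otimes\OO)/\Pi$ of bundles of rank two has determinant zero. The map itself vanishes nowhere: at such a point the $i$-th hyperplane section would be singular, contrary to Lemma~\ref{lem:general}(b). So its kernel is a line subbundle $\OO x_i$. By Lemma~\ref{lem:general}(c), $\Pi\oplus\OO w_0$ is a subbundle of rank four, and it determines $[\varphi]$. The $x_i$ generate $\Pi$ by \eqref{eq:span}. So we obtain a morphism $C\to\Gamma$, inverse to the first.
\end{proof}

\subsection{The resolution}

\begin{theorem} \label{thm:crepant}
Let $V$ be the representation \eqref{eq:action}, and let $S$ be the blow-up of $S_2$ along $Y\subset P\subset S_2$. Then $\widetilde X=X_S$ is a projective crepant resolution of $V/G$, and
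$$\Mst(V/G)=\{\widetilde X\}=\LL^9+7\LL^8+22\LL^7+12\LL^6+2\LL^5+\LL^6\{C\}.$$
Moreover, $H^5(\widetilde X,\QQ_\ell)\cong H^1(C,\QQ_\ell)(-2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Yblowup}, the center $Y$ is smooth of codimension two in $S_2$, and its ideal is $(t,\delta)$. So $S$ is smooth and $K_{S/S_2}$ is the exceptional divisor. By \eqref{eq:KS2} and Lemma~\ref{lem:ideal5}, we get $\fa\OO_S=\OO_S(-K_{S/U})$. Theorem~\ref{thm:model} now shows that $\widetilde X\to X$ is a projective crepant resolution.

Adding up the fibers of $P\to\PP^4$, $Z\to\PP^3$, and $Y\to Z$ gives
\begin{align*}
\{P\}&=\{\PP^4\}+5\LL\{\PP^2\}+10\LL^2=\LL^4+6\LL^3+16\LL^2+6\LL+1,\\
\{Z\}&=\{\PP^3\}+5\LL\{\PP^1\}=\LL^3+6\LL^2+6\LL+1,\\
\{Y\}&=\{Z\}+\LL\{C\}.
\end{align*}
We have $\{S\}=\LL\{P\}+\LL\{Y\}$, and $\{\widetilde X\}=\LL^4\{S\}$ by \eqref{eq:fibration}. This gives the stated class.

Since $G$ acts trivially on $S$, we have, with coefficients in $\QQ_\ell$,
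$$H^i(\widetilde X)=H^i(S\times W)^G=H^i(S)\cong H^i(P)\oplus H^{i-2}(Y)(-1).$$
The varieties $P$ and $Z$ are smooth and projective, and their classes are polynomials in $\LL$. So they have no odd cohomology. Hence $H^5(\widetilde X)\cong H^3(Y)(-1)\cong H^1(C)(-2)$.
\end{proof}

\section{Equivariant resolutions of linear quotients} \label{sec:resolution}

Under Hypothesis~\ref{hyp}, the group $H=W\rtimes\Gm$ acts on $V$ by translations and scalar multiplications. This action commutes with $G$, so $H$ acts on $X$. Let $X_{\mathrm{sing}}$ be the singular locus of $X$, with its reduced structure.

\begin{definition} \label{def:eqres}
An \emph{equivariant log resolution} of $X$ is an $H$-equivariant projective birational morphism $f:\widetilde X\to X$ such that $\widetilde X$ is smooth and the scheme $f^{-1}(X_{\mathrm{sing}})$ is a Cartier divisor with simple normal crossings support.
\end{definition}

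\begin{theorem} \label{thm:resolution}
Let $q\geq3$, and let $Y\subset\PP(U)$ be an integral hypersurface. Let $X$ be the quotient given by Construction~\ref{con:Y} with $U_0=U$. If $f:\widetilde X\to X$ is an equivariant log resolution, then $\widetilde X$ contains a smooth projective variety $Y'$ that admits a birational morphism to $Y$.
\end{theorem}

\begin{proof}
\emph{Step 1: a morphism to $\PP(U)$.} Since $\Sigma=\{0\}$, purity of the branch locus shows that $X_{\mathrm{sing}}$ is the image of $\{0\}\times W$. Let $\mathfrak p\subset k[X]$ be its ideal, and let $\fm\subset\mathfrak p$ be the ideal generated by $U^*$. Then $\mathfrak p\subset\fm k[V]$. As $k[V]$ is finite over $k[X]$, the ideal $\mathfrak p$ is integral over $\fm$. An invertible ideal is not integral over any smaller ideal, so $\fm\OO_{\widetilde X}=\mathfrak p\OO_{\widetilde X}=\OO(-\Delta)$, where $\Delta=f^{-1}(X_{\mathrm{sing}})$. Hence $U^*$ defines an $H$-invariant morphism $\tau:\widetilde X\to\PP(U)$.

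\smallskip
\emph{Step 2: a divisor that must appear on $\widetilde X$.} Let $P^\circ$ be the complement in $\PP(U)$ of the singular locus of $Y$. Take $S$ as in Lemma~\ref{lem:chain}, so that $c=1$ and $\gamma=2-q$, and put $F_j=h^{-1}(E_j)$. Both $X_S$ and $\tau^{-1}(P^\circ)$ are proper over $P^\circ\times X$. So the same divisors over $X$ have centers on them. For such a divisor $F$, put
$$b(F)=a(F;X)-\beta\ord_F\fm.$$
On $X_S$, the ideal $\fm$ defines the divisor $\sum_jF_j$, and
$$K_{X_S/X}-\beta\sum_jF_j=-F_{q-1}+\sum_{j<q-1}\big((q-1-j)(q-2)-1\big)F_j.$$
The last sum is effective because $q\geq3$. By \eqref{eq:chain} and \eqref{eq:plt}, we get $b(F_{q-1})=0$, and $b(F)\geq1$ for every other $F$.

Suppose that $F_{q-1}$ does not appear as a divisor on $\tau^{-1}(P^\circ)$. The coefficients of $K_{\widetilde X/X}-\beta\Delta$ on this open set are the numbers $b(F)-1$, so this divisor is effective there. Then \eqref{eq:chain} gives $b(F_{q-1})\geq a(F_{q-1};\widetilde X)\geq1$, a contradiction. So $F_{q-1}$ is birational to a prime divisor $F\subset\widetilde X$. This divisor is a component of $\Delta$. Hence it is smooth, and it is stable under the connected group $H$.

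\smallskip
\emph{Step 3: the invariants of $k(F)$.} Let $y$ be a local equation of $Y$ on $\PP(U)$. The proof of Lemma~\ref{lem:chain} shows that $k(E_{q-1})=k(Y)(y/t^{q-1})$, and $\Gm$ acts on the transcendental $y/t^{q-1}$ with nonzero weight. By Theorem~\ref{thm:model}(a), the morphism $F_{q-1}\to E_{q-1}$ is generically a trivial bundle of affine spaces, and $W$ is transitive on its fibers. Therefore
$$k(F)^H=k(E_{q-1})^{\Gm}=k(Y),$$
where $k(Y)$ is embedded by $\tau$.

\smallskip
\emph{Step 4: taking limits.} The group $\Gm$ contracts $X$ to the image $o$ of the origin, and $f$ is projective. So $\sigma(x)=\lim_{\lambda\to0}\lambda x$ exists in $F$ for every $x\in F$, and $F^{\Gm}\subset f^{-1}(o)$ is projective. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, the fixed locus $F^{\Gm}$ is smooth, and it has a connected component $Y'$ such that $\sigma$ is a surjective morphism from a dense open subset of $F$ to $Y'$.

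The map $\sigma$ is $\Gm$-invariant. It is also $W$-invariant, since $\lambda(w+x)=\lambda w+\lambda x$ for $w\in W$, and $\lambda w\to0$. So $k(Y')\subset k(F)^H=k(Y)$. On the other hand, $\tau$ is $\Gm$-invariant, so $\tau=\tau\circ\sigma$ on $F$, and $k(Y)\subset k(Y')$. Hence $\tau:Y'\to Y$ is a birational morphism.
\end{proof}

\begin{corollary} \label{cor:resolution}
Theorem~\ref{thm:resolutionintro} holds.
\end{corollary}

\begin{proof}
Let $Y_0$ be a projective variety. By generic projection, its normalization $Y_0^\nu$ has a finite birational morphism onto a hypersurface $Y$. Theorem~\ref{thm:resolution} provides a birational morphism $Y'\to Y$ with $Y'$ smooth and projective. This morphism factors through the normalization of $Y$, which is $Y_0^\nu$. Composing with $Y_0^\nu\to Y_0$ finishes the proof.
\end{proof}

\section{Further directions} \label{sec:directions}

Problem~\ref{prob:main} is settled by Corollary~\ref{cor:negative}. The following related questions are not.
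\begin{itemize}
\item Our crepant example is in characteristic two. Is there, for each odd $p$, a linear quotient singularity with a crepant resolution that has odd cohomology? Which motives occur in crepant resolutions?
\item Does Problem~\ref{prob:main} have a negative answer for permutation representations? There the stringy motive counts extensions of $k((t))$ by discriminant.
\item Yasuda also asks for a weaker form of rationality, in which classes of varieties are allowed as coefficients \cite[Problem~5.3]{YasOpen}. Our examples have log resolutions and do not bear on it. For representations of Loewy length two, Corollary~\ref{cor:integral} suggests approaching it through the motivic zeta function of $\fa$.
\end{itemize}

\end{document}
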